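\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\Prob{\mathbb{P}}
\def\EXP{\mathbb{E}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\bS{\mathbf{S}}
\def\bk{\mathbf{k}}
\def\bl{\mathbf{l}}
\def\fs{\mathfrak{s}}
\def\hs{\hat{\mathfrak{s}}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the multiple Borel Cantelli Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiple Borel Cantelli Lemma of Dolgopyat, Fayad and Liu decides whether infinitely many rows of a weakly dependent array of events contain $r$ occurrences. We derive it from one product estimate and one application of the Cauchy--Schwarz inequality. The argument also lowers the order of independence required within a row from $2r$ to $r+1$, which is optimal. As an application we obtain the MultiLog Law for hitting and recurrence under $(r+2)$-fold exponential mixing.
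\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Borel Cantelli Lemma tells whether unlikely events keep occurring forever. Questions about the second or third largest term of a sample, or about the second or third closest approach of an orbit to a point, require more. There one has to know whether several unlikely events keep occurring together.

\medskip
\noindent{\sc The multiple Borel Cantelli Lemma.}
Take events $\Omega^k_\rho$ of probability roughly $\sigma(\rho)$ and a decreasing sequence $\rho_n$. Let $N_n$ count the occurrences among $\Omega^1_{\rho_n},\dots,\Omega^n_{\rho_n}$. One expects that $N_n\ge r$ infinitely often exactly when the series
\begin{equation}\label{Sr}
\bS_r=\sum_{j\ge1}\big(2^j\sigma(\rho_{2^j})\big)^r
\end{equation}
diverges. This goes back to Mori \cite{Mo} in the independent case, and to Aaronson and Nakada \cite{AN} for processes with very strong mixing properties. Dolgopyat, Fayad and Liu \cite[Theorem 2.4]{DFL} proved it under three conditions on finite intersections, which can be checked for many smooth dynamical systems.

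Their proof studies, at each dyadic scale, the event that some well separated $r$-tuple occurs. It estimates the probability of this union by Bonferroni inequalities, shows that unions at different scales are nearly independent, and proves a strong law along a subsequence. The Bonferroni step needs $n\sigma(\rho_n)\to0$, and the general case is reduced to this one by a random thinning of the events.

Our proof is also a second moment argument, but it needs none of these steps. We work with the \emph{number} of well separated tuples that occur. Its mean and its correlations between scales are read directly from the hypotheses. Its second moment is needed only up to a constant, and for that it suffices to bound the probability of a tuple by a product over its gaps. Weighting each scale by the inverse of this second moment then handles all sizes of $n\sigma(\rho_n)$ at once. The same product bound settles the convergent case.

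\medskip
\noindent{\sc The MultiLog Law.}
The first application in \cite{DFL} concerns the $r$-th closest approach $d_n^{(r)}(x,y)$ of the orbit $fy,\dots,f^ny$ to a point $x$. If $f$ is $(2r+1)$-fold exponentially mixing for a smooth measure on a $d$-dimensional manifold, then
\begin{equation}\label{MultiLog}
\limsup_{n\to\infty}\frac{|\ln d_n^{(r)}(x,y)|-\frac1d\ln n}{\ln\ln n}=\frac1{rd}
\end{equation}
for almost every pair $(x,y)$, and also for almost every $x$ when $y=x$. We recover both statements assuming only $(r+2)$-fold exponential mixing.

\medskip
Section \ref{ScBC} contains the multiple Borel Cantelli Lemma. The hypotheses are those of \cite{DFL}, with one misprinted index corrected to agree with the proof given there (Remark \ref{RkIndex}). The whole proof is in \S\S\ref{SSRow}--\ref{SSDiv}. The refinement to order $r+1$ is in \S\ref{SSOrder}, and Section \ref{ScLog} deduces \eqref{MultiLog}. The notes closing each section record the origin of the ideas used.

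\section{Multiple Borel Cantelli Lemma}\label{ScBC}

\subsection{The result.}
Fix $r\ge1$, a nonincreasing positive sequence $\rho_n$, a nondecreasing function $\sigma:\mathbb R_+\to\mathbb R_+$, and events $\Omega^k_{\rho_n}$, $1\le k\le n$, in a probability space. The events with a given $n$ form the $n$-th \emph{row}. Put
$$
\sigma_n=\sigma(\rho_n),\qquad \lambda_n=n\sigma_n,\qquad N_n=\sum_{k=1}^n\one_{\Omega^k_{\rho_n}},
$$
so that $\bS_r=\sum_j\lambda_{2^j}^r$. A \emph{$p$-tuple} in row $n$ is a sequence $\bk$ of integers $1\le k_1<\dots<k_p\le n$. Its \emph{gaps} are the $p$ numbers $k_i-k_{i-1}$, where $k_0=0$. We write
$$
A_n^{\bk}=\Omega^{k_1}_{\rho_n}\cap\dots\cap\Omega^{k_p}_{\rho_n}.
$$

The independence conditions involve a sequence $\eps_n\to0$, constants $K>0$ and $0<q<1$, an integer $b\ge1$, and two thresholds
$$
0\le\fs(n)\le(\ln n)^2,\qquad 0\le\hs(n)<\frac{(1-q)n}{2r}.
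$$
They are required only for large $n$.

\begin{itemize}
\item[$(M1)_p$] If all gaps of a $p$-tuple $\bk$ in row $n$ are at least $\fs(n)$, then
$$(1-\eps_n)\sigma_n^p\le\Prob(A_n^{\bk})\le(1+\eps_n)\sigma_n^p.$$

\item[$(M2)_p$] If exactly $m<p$ of its gaps are at least $\fs(n)$, then
$$\Prob(A_n^{\bk})\le K\sigma_n^m(\ln n)^{-100p}.$$

\item[$(M3)_p$] Let $n=2^{i+1}$ and $n'=2^{j+1}$ with $j-i\ge b$. Let $\bk$ be a $p$-tuple in $(n/2,n]$ with all gaps at least $\hs(n)$, and $\bl$ a $p$-tuple in $(n'/2,n']$ with all gaps at least $\hs(n')$. If $l_1-k_p\ge\hs(n')$, then
$$\Prob(A_n^{\bk}\cap A_{n'}^{\bl})\le(1+\eps_i)\,\sigma_n^p\sigma_{n'}^p.$$
\end{itemize}

We call the events \emph{nested} if $\Omega^k_{\rho_{n'}}\subset\Omega^k_{\rho_n}$ whenever $k\le n\le n'$.

\begin{Thm}\label{ThBC}
{\rm(a)} Suppose that $\bS_r<\infty$, that the events are nested, and that $(M1)_r$ and $(M2)_r$ hold. Then almost surely $N_n<r$ for all large $n$.

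{\rm(b)} Suppose that $\bS_r=\infty$, that $(M1)_p$ and $(M2)_p$ hold for $p=r$ and $p=2r$, and that $(M3)_r$ holds. Then almost surely $N_n\ge r$ for infinitely many $n$.
\end{Thm}

This contains \cite[Theorem 2.4]{DFL}, where $(M1)_p$ and $(M2)_p$ are assumed for all $p\le2r$ in both parts, and $(M3)_p$ for all $p\le r$ in part (b).

\begin{Rem}\label{RkIndex}
In \cite{DFL}, condition $(M3)$ is displayed with the radii $\rho_{2^i},\rho_{2^j}$, but it is applied, in the proof of Proposition 2.6, with $\rho_{2^{i+1}},\rho_{2^{j+1}}$. We have stated the form that is applied. Its verification for dynamical systems in \cite[Proposition 3.9]{DFL} works equally well for both forms.

The correction is necessary, since the displayed form involves only events $\Omega^k_{\rho_n}$ with $k>n$, which $N_n$ does not count. Indeed, let $\rho_n=\sigma_n=1/n$, and let row $n\ge2$ consist of independent events of probability $1/n$. Since $\Prob(N_n=0)\ge1/4$, the rows can be coupled so that all $N_n$ vanish on one event of probability $1/4$. Give the events with $k>n$ probability $1/n$, independently of everything else. Then $\bS_r=\infty$ and all the displayed conditions hold, but the conclusion of (b) fails.
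\end{Rem}

From now on $n$ is large, and $C$ denotes constants that depend neither on $n$ nor on the tuples.

\subsection{A product estimate on a fixed scale.}\label{SSRow}
Set $\Lambda_n=\lambda_n+(\ln n)^{-2}$.

\begin{Lem}\label{LmRow}
If $(M1)_p$ and $(M2)_p$ hold, then, summing over $p$-tuples in row $n$,
\begin{equation}\label{Row}
\EXP\binom{N_n}{p}=\sum_{\bk}\Prob(A_n^{\bk})\le C\Lambda_n^p,
\qquad\quad
\sum_{\bk:\ k_p=n}\Prob(A_n^{\bk})\le\frac{C\Lambda_n^p}{n}.
\end{equation}
\end{Lem}

\begin{proof}
Give a gap $g$ the weight $w(g)=\sigma_n$ if $g\ge\fs(n)$, and $w(g)=(\ln n)^{-4}$ otherwise. The hypotheses and the bound $\fs(n)\le(\ln n)^2$ give
$$
\Prob(A_n^{\bk})\le C\prod_{i=1}^p w(k_i-k_{i-1}),\qquad\quad \sum_{g=1}^n w(g)\le\Lambda_n .
$$
A tuple is determined by its gaps, so summing over each gap separately proves the first estimate. If $k_p=n$, then some gap is at least $n/p\ge\fs(n)$. This gap has $p$ possible positions, is determined by the other gaps, and has weight $\sigma_n\le\Lambda_n/n$. Summing over the other $p-1$ gaps proves the second estimate.
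\end{proof}

\subsection{Convergent case. Proof of Theorem \ref{ThBC}(a).}\label{SSConv}
As $\sigma_n$ is nonincreasing, we have $\sum_{2^j\le n<2^{j+1}}\lambda_n^r/n\le(2\lambda_{2^j})^r$. Hence $\sum_n\Lambda_n^r/n<\infty$, and the second estimate in \eqref{Row} shows that
$$
\sum_{\bk}\Prob\big(A^{\bk}_{k_r}\big)<\infty,
$$
where $\bk$ runs over all $r$-tuples. So almost surely $A^{\bk}_{k_r}$ occurs for only finitely many $\bk$.

For a fixed $\bk$, the events $A_n^{\bk}$, $n\ge k_r$, decrease with $n$. Their intersection is null, because $\Prob(A^{\bk}_{2^j})\le C\Lambda_{2^j}^r\to0$. Thus, almost surely, only finitely many $r$-tuples ever occur, and each occurs in only finitely many rows. This means that $N_n<r$ for large $n$. \qed

\subsection{Divergent case. Proof of Theorem \ref{ThBC}(b).}\label{SSDiv}
We use the Cauchy--Schwarz inequality in the following form.

\begin{Lem}\label{LmCS}
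Let $(X_n)$ be a countable family of nonnegative square integrable random variables such that
$$
\EXP X_n\ge\alpha>0,\qquad \EXP(X_nX_{n'})\le\beta\quad(n\ne n'),\qquad \sum_n\frac1{\EXP(X_n^2)}=\infty .
$$
Then $\Prob(X_n>0\text{ for some }n)\ge\alpha^2/\beta$.
\end{Lem}

\begin{proof}
Let $Z=\sum X_n/\EXP(X_n^2)$ and $W=\sum1/\EXP(X_n^2)$, both sums being over the same finite set of indices. Then
$$
\Prob(Z>0)\ge\frac{(\EXP Z)^2}{\EXP(Z^2)}\ge\frac{\alpha^2W^2}{W+\beta W^2},
$$
and $W$ can be made arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThBC}(b)]
The rows $n=2^j$ with $\lambda_n<(\ln n)^{-2}$ contribute a finite amount to $\bS_r$. Sort the other dyadic rows by the residue of $j$ modulo $b$. One of the classes, call it $D$, satisfies $\sum_{n\in D}\lambda_n^r=\infty$. From now on $n\in D$, so that $\Lambda_n\le2\lambda_n$.

Let $U_n$ be the set of $r$-tuples for which each of the numbers
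$$
k_1-n/2,\quad k_2-k_1,\quad\dots,\quad k_r-k_{r-1}
$$
lies in $\big[\frac{(1-q)n}{2r},\frac n{2r}\big]$. These tuples lie in $(n/2,n]$, and $|U_n|\ge(cn)^r$ with $c=q/(4r)$. Therefore
\begin{equation}\label{Xn}
X_n:=\frac1{|U_n|\,\sigma_n^r}\sum_{\bk\in U_n}\one_{A_n^{\bk}}
\ \le\ \frac1{(c\lambda_n)^r}\binom{N_n}{r}.
\end{equation}
In particular, $X_n>0$ implies $N_n\ge r$.

All gaps of a tuple $\bk\in U_n$ exceed both $\fs(n)$ and $\hs(n)$. If $n'>n$ and $\bl\in U_{n'}$, then also $l_1-k_r\ge l_1-n'/2>\hs(n')$. So we may average $(M1)_r$ and $(M3)_r$ over these tuples. Given $0<\delta<1/2$, this yields, for every large $n_0$,
\begin{equation}\label{Moments}
|\EXP X_n-1|\le\delta,\qquad \EXP(X_nX_{n'})\le1+\delta\qquad(n,n'\in D,\ \ n'>n\ge n_0).
\end{equation}

Next, $\binom Nr^2\le C\big[\binom Nr+\binom N{2r}\big]$ for all integers $N\ge0$. Indeed, both sides are polynomials of degree $2r$ which vanish for $0\le N<r$ and are positive for $N\ge r$. Hence \eqref{Xn} and Lemma \ref{LmRow} give
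\begin{equation}\label{Second}
\EXP(X_n^2)\le C\big(\lambda_n^{-r}+1\big).
\end{equation}
Since $\sum_{n\in D}\min(\lambda_n^r,1)=\infty$, it follows that $\sum_{n\in D,\,n\ge n_0}1/\EXP(X_n^2)=\infty$. By Lemma \ref{LmCS},
$$
\Prob(N_n\ge r\text{ for some }n\ge n_0)\ge\frac{(1-\delta)^2}{1+\delta}.
$$
Let $n_0\to\infty$, and then $\delta\to0$.
\end{proof}

\subsection{Lowering the order of independence.}\label{SSOrder}
Theorem \ref{ThBC} is now proved. The order $2r$ entered only through \eqref{Second}, and a truncation avoids it.

\begin{Thm}\label{ThOrder}
Theorem \ref{ThBC}{\rm(b)} remains true with $p=r+1$ in place of $p=2r$.
\end{Thm}

\begin{proof}
Keep the notation above and set $Y_n=X_n\one_{\{N_n\le r+t\lambda_n\}}$. By \eqref{Xn}, the identity $(N-r)\binom Nr=(r+1)\binom N{r+1}$ and Lemma \ref{LmRow},
$$
\EXP(X_n-Y_n)\le\frac{\EXP\big(X_n(N_n-r)\big)}{t\lambda_n}
\le\frac{r+1}{t\,c^r\lambda_n^{r+1}}\,\EXP\binom{N_n}{r+1}\le\frac Ct .
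$$
Fix $t$ with $C/t\le\delta$. Then \eqref{Moments} gives $1-2\delta\le\EXP Y_n\le2$ and $\EXP(Y_nY_{n'})\le1+\delta$. Moreover $Y_n\le c^{-r}(r/\lambda_n+t)^r$ by \eqref{Xn}, so $Y_n$ satisfies \eqref{Second} with a constant depending on $t$. Apply Lemma \ref{LmCS} to $(Y_n)$ and conclude as before.
\end{proof}

\begin{Rem}\label{RkSharp}
Orders up to $r$ do not suffice. For each $j$, independently, choose a uniformly random polynomial $P_j$ of degree less than $r$ over the field with $2^j$ elements $a_1,\dots,a_{2^j}$. For $2^{j-1}<n\le2^j$ put $\rho_n=\sigma_n=2^{-j}$ and $\Omega^k_{\rho_n}=\{P_j(a_k)=0\}$. Any $r$ events of a row are independent, so the three conditions hold for every $p\le r$, and $\bS_r=\infty$. However $N_n\ge r$ forces $P_j=0$, which almost surely happens for only finitely many $j$.
\end{Rem}

\subsection{Notes.}
The conditions $(M1)$--$(M3)$, and the use of well separated tuples in dyadic blocks, are due to \cite{DFL}. Liu \cite{Liu} adapted the proof of \cite{DFL} to the case where the factors $1\pm\eps_n$ are replaced by constants, and obtained positive probability in (b). The statement there already uses only order $r$ in (a), and uses orders $r,\dots,2r$ in (b). Our argument covers this variant too, with $(M3)$ indexed as above, since $\alpha$ and $\beta$ are arbitrary in Lemma \ref{LmCS}.

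Lemma \ref{LmCS} is an instance of the classical method of Chung--Erd\H os \cite{CE} and Kochen--Stone \cite{KS}. A weighted version for events is given by Feng, Li and Shen \cite{FLS}. Attaching a tuple to the row of its last entry, as in \S\ref{SSConv}, is a familiar device in the study of maxima and of large partial quotients; see \cite{TTW,Xi} for the latter problem. The $r$-wise independent variables in Remark \ref{RkSharp} come from the construction of Joffe \cite{Jo}.

\section{MultiLog Law for hitting and recurrence}\label{ScLog}

\subsection{The result.}
Let $f$ be a smooth map of a closed $d$-dimensional Riemannian manifold $M$, preserving a probability measure $\mu$ with smooth positive density. Let $L\ge2$ be a Lipschitz constant for $f$. We write $\|B\|$ for the sum of the supremum norm and the Lipschitz constant of a function $B$. The map is \emph{$(p+1)$-fold exponentially mixing} if there are $C>0$ and $0<\theta<1$ such that
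$$
\left|\int B(y,f^{k_1}y,\dots,f^{k_p}y)\,d\mu(y)-\int B\,d\mu^{p+1}\right|\le C\theta^g\|B\|
$$
for all Lipschitz $B$ on $M^{p+1}$ and all $p$-tuples with gaps at least $g$. This implies the same property for smaller $p$. Let $d_n^{(r)}(x,y)$ be the $r$-th smallest of the numbers $\dist(x,f^ky)$, $1\le k\le n$.

\begin{Thm}\label{ThLog}
If $f$ is $(r+2)$-fold exponentially mixing, then \eqref{MultiLog} holds for $\mu\times\mu$-almost every $(x,y)$. It also holds for $\mu$-almost every $x$ when $y=x$.
\end{Thm}

\subsection{Short returns.}
Let $R_{n,g}=\{z:\dist(z,f^gz)\le n^{-1/d}\}$.

\begin{Lem}\label{LmRet}
If $f$ is $2$-fold exponentially mixing, there is $0<\eta<1$ such that $\mu(R_{n,g})\le Cn^{-\eta}$ for all $g\ge1$.
\end{Lem}

\begin{proof}
Define $u$ by $L^u=n^{1/(2d)}$, and let $jg$ be the least multiple of $g$ with $jg\ge u$. For $z\in R_{n,g}$,
$$
\dist(z,f^{jg}z)\le\sum_{i=0}^{j-1}L^{ig}n^{-1/d}\le2n^{-1/(2d)}.
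$$
Let $2n^{-1/(2d)}\le\tau\le1$. Apply mixing at time $jg$ to a cutoff of norm $O(1/\tau)$, equal to $1$ on pairs at distance at most $\tau$ and to $0$ on pairs at distance at least $2\tau$. This gives $\mu(R_{n,g})\le C(\tau^d+\theta^u/\tau)$. As $\theta^u$ is a negative power of $n$, it suffices to take $\tau=n^{-\eta}$ with $\eta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{ThLog}.}
Let the law $\Prob$ of $(x,y)$ be either $\mu\times\mu$ or the copy of $\mu$ on the diagonal. In both cases, if $p\le r+1$ and the gaps of $\bk$ are at least $g$, then
\begin{equation}\label{Mix}
\EXP B(x,y,f^{k_1}y,\dots,f^{k_p}y)=\EXP\int B(x,y,z_1,\dots,z_p)\,d\mu^p(z)+O(\theta^g\|B\|).
\end{equation}
The ball of radius $\rho$ about $x$ has measure $\gamma(x)\rho^d(1+O(\rho))$, uniformly in $x$, with $\gamma$ smooth and positive. Put $\Phi(x,z)=\gamma(x)^{1/d}\dist(x,z)$ and, for $s>0$,
$$
\Omega^k_\rho=\{\Phi(x,f^ky)\le\rho\},\qquad\sigma(\rho)=\rho^d,\qquad\rho_n=n^{-1/d}(\ln n)^{-s}.
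$$
These events are nested, and $N_n\ge r$ means that $d_n^{(r)}(x,y)\le\gamma(x)^{-1/d}\rho_n$. Also $\bS_r=\infty$ exactly when $s\le1/(rd)$. Thus \eqref{MultiLog} follows from Theorem \ref{ThOrder} with $s=1/(rd)$ and Theorem \ref{ThBC}(a) with rational $s>1/(rd)$, once their hypotheses are checked. We take $\fs(n)=(\ln n)^2$, $\hs(n)=n/(5r)$, $q=1/2$, and $p\le r+1$.

\medskip
\noindent{\it Condition $(M1)_p$.}
Choose piecewise linear functions $h_n^\pm$ of $\Phi$ with $\|h_n^\pm\|\le n^3$ and
$$
\one_{\{\Phi\le(1-1/n)\rho_n\}}\le h_n^-\le\one_{\{\Phi\le\rho_n\}}\le h_n^+\le\one_{\{\Phi\le(1+1/n)\rho_n\}}.
$$
Then $\int h_n^\pm(x,z)\,d\mu(z)=(1+o(1))\sigma_n$ uniformly in $x$. Let $t_n=(\ln n)^{3/2}$. Since $\theta^{t_n}$ decays faster than any power of $n$, \eqref{Mix} gives
\begin{equation}\label{Sep}
\EXP\prod_{i=1}^ph_n^\pm(x,f^{k_i}y)=(1+o(1))\sigma_n^p,
\end{equation}
uniformly over tuples with gaps at least $t_n$. This implies $(M1)_p$.

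\medskip
\noindent{\it Condition $(M3)_r$.}
Apply \eqref{Mix} at the times $\bl$ to
$$
B=\prod_{i=1}^rh_n^+(x,f^{k_i}y)\,h_{n'}^+(x,z_i).
$$
By \eqref{Sep} the main term is $(1+o(1))\sigma_n^r\sigma_{n'}^r$. The error is $O\big(\theta^{n'/(5r)}L^n(n')^3\big)$. Since $n\le2^{-b}n'$, this is exponentially small in $n'$ if $b$ is large.

\medskip
\noindent{\it Condition $(M2)_p$.}
Suppose that exactly $m<p$ gaps of $\bk$ are at least $\fs(n)$, and let $l_1<\dots<l_m$ be their right endpoints. Let $g=k_i-k_{i-1}$ be the first gap smaller than $\fs(n)$. Then $k_i=l_{i-1}+g$, where $l_0=0$. We bound $\Prob(A_n^{\bk})$ by keeping only the times $l_1,\dots,l_m$ and $k_i$. If $g\ge t_n$, then \eqref{Sep} gives the bound $2\sigma_n^{m+1}$.

If $g<t_n$, write $h=h_n^+$ and $z_0=y$, and apply \eqref{Mix} at the times $\bl$ to
$$
B=h(x,f^gz_{i-1})\prod_{j=1}^mh(x,z_j).
$$
(For $m=0$ no mixing is needed.) The error $O(\theta^{\fs(n)}L^{t_n}n^3)$ decays faster than any power of $n$. For $i\ge2$ the main term is at most
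$$
C\sigma_n^{m-1}\iint h(x,z)\,h(x,f^gz)\,d\mu(x)\,d\mu(z)\le C\sigma_n^m\mu(R_{n,g}),
$$
because the integrand vanishes unless $z\in R_{n,g}$ and $\dist(x,z)\le C\rho_n$. For $i=1$ the main term is at most $C\sigma_n^m\,\EXP h(x,f^gy)$. The last expectation is at most $2\sigma_n$ for the product law, and at most $\mu(R_{n,g})$ for the diagonal law.

By Lemma \ref{LmRet} and $\sigma_n\le1/n$, in every case $\Prob(A_n^{\bk})\le C\sigma_n^mn^{-\eta}$. This implies $(M2)_p$ and completes the proof. \qed

\subsection{Notes.}
Under $(2r+1)$-fold mixing, Theorem \ref{ThLog} is \cite[Theorem 4.4]{DFL}, where it is noted that $2r$-fold mixing suffices for hitting. The techniques of this section come from Proposition 3.9 and Lemma 4.13 of that paper: smoothing the targets, absorbing some iterates into the test function, and replacing a short return time by a multiple. The lower order of mixing comes from Theorem \ref{ThOrder}. Taking the centre $x$ to be random lets us treat hitting and recurrence together, without singling out slowly recurrent centres. For billiards and piecewise expanding maps, see \cite{Liu}.

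\end{document}
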